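\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{\mathbb R^{1+n}_+}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}

\title[A commutator proof of weighted Strichartz estimates]{A commutator proof of weighted Strichartz estimates and global existence for semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Main results}

Our aim is to give a short proof of the theorem of Georgiev, Lindblad and Sogge \cite{GLS} on small global solutions of wave equations with power nonlinearities. Fix $p>1$ and a function $F_p$ with
\begin{equation}\label{Fp}
|F_p(u)|\le C|u|^p,\qquad |F_p'(u)|\le C|u|^{p-1}.
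\end{equation}
Given $f,g\in C_0^\infty(\R^n)$, the problem is to solve
\begin{equation}\label{nlw}
\begin{cases}
\Box u=F_p(u)\quad\text{in }\st=[0,\infty)\times\R^n,\\
u(0,\cdot)=\eps f,\quad \partial_tu(0,\cdot)=\eps g,
\end{cases}
\end{equation}
for small $\eps>0$, where $\Box=\partial_t^2-\Delta_x$. We extend functions on $\st$ by zero to $t<0$. Let $E$ be the forward fundamental solution of $\Box$, and let $u_0$ be the free wave on $\st$ with data $(f,g)$. Then $u\in L^p_{\rm loc}(\st)$ is a weak solution of \eqref{nlw} exactly when
\[
u=\eps u_0+E*F_p(u).
\]

We first recall what is known. John \cite{John} found that for $n=3$ the power $1+\sqrt2$ separates blowup from global existence. Strauss \cite{Strauss} conjectured that for every $n\ge2$ this role is played by the positive root $p_c$ of
\[
(n-1)p^2-(n+1)p-2=0 .
\]
Blowup below $p_c$ in high dimensions is due to Sideris \cite{Sideris}. Existence above $p_c$ was proved by Glassey \cite{Glassey} for $n=2$, by Zhou \cite{Zhou} for $n=4$, and by Lindblad and Sogge \cite{LS} for $n\le8$ or radial data. The general case was settled in \cite{GLS}, by means of dyadic decompositions and bounds for degenerate Fourier integral operators.

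Tataru \cite{Tataru} then found a simpler proof. He establishes dispersive and Strichartz estimates for the wave equation on hyperbolic space, using the harmonic analysis of that space, and transfers them to the light cone. Lai and Zhou \cite{LZ} gave an elementary proof for $n\ge4$, based on a weighted $L^2$ estimate obtained from a Morawetz multiplier. There are also several proofs special to $n\le4$; see \cite{WY}, \cite{Lai} and the recent paper \cite{AMW}.

The theorem we shall prove is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and $p_c<p\le(n+3)/(n-1)$, and suppose that \eqref{Fp} holds. Fix any $\gamma$ with
\begin{equation}\label{gamma}
\frac1{p(p+1)}<\gamma<\frac{(n-1)p-(n+1)}{2(p+1)}.
\end{equation}
For all small $\eps>0$, the problem \eqref{nlw} has a global weak solution such that
\begin{equation}\label{decay}
\bigl(1+|t^2-|x|^2|\bigr)^\gamma u\in L^{p+1}(\st).
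\end{equation}
It is the only weak solution in $L^{p+1}_{\rm loc}(\st)$.
\end{theorem}

The interval \eqref{gamma} is nonempty because $p>p_c$, so this contains Theorem 1.1 of \cite{GLS}.

As in that paper, the nonlinear result rests on a weighted estimate for the linear equation. Throughout we write $q'=q/(q-1)$ and
\[
X=(t,x),\qquad Q=t^2-|x|^2,\qquad \Lambda=\{t>|x|\},\qquad \rho=(n-1)/2 .
\]

\begin{theorem}\label{linear}
Let $n\ge2$, $2\le q\le2(n+1)/(n-1)$ and $\kappa<1$. If $F$ vanishes outside $\Lambda$ and $Q^{\kappa/q}F\in L^{q'}(\Lambda)$, then $w=E*F$ satisfies
\begin{equation}\label{ws}
\|Q^{\rho+(\kappa-n-1)/q}\,w\|_{L^q(\Lambda)}\le C\|Q^{\kappa/q}F\|_{L^{q'}(\Lambda)},
\end{equation}
where $C$ depends only on $n$, $q$ and $\kappa$.
\end{theorem}

This scale-invariant form of the estimate goes back to \cite{Tataru}, and to \cite{GLS} for radial functions in odd dimensions. It implies Theorem 1.2 of \cite{GLS}, which says that if $F$ vanishes for $t-|x|<1$, then for the same $q$
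\begin{equation}\label{gls}
\|Q^{\gamma_1}w\|_{L^q(\Lambda)}\le C\|Q^{\gamma_2}F\|_{L^{q'}(\Lambda)},
\qquad \gamma_1<\rho-n/q,\quad \gamma_2>1/q .
\end{equation}
Indeed, define $\kappa<1$ by $\gamma_1=\rho+(\kappa-n-1)/q$. Then $\kappa/q<\gamma_2$, and $Q\ge1$ on the support of $F$.

\medskip

We next deduce Theorem \ref{main} from \eqref{gls}, by the iteration used in \cite{GLS}. Choose $R>1$ so that $f$ and $g$ vanish for $|x|\ge R-1$, and put $Q_R=(t+R)^2-|x|^2$. Let $Y$ be the Banach space of functions which vanish outside $\Omega=\{t\ge0,\ |x|\le t+R-1\}$ and have finite norm
\[
\|u\|_Y=\|Q_R^\gamma u\|_{L^{p+1}(\Omega)} .
\]

\begin{lemma}\label{iteration}
Under the hypotheses of Theorem \ref{main} we have $u_0\in Y$, and for $u,v\in Y$
\[
\|E*(F_p(u)-F_p(v))\|_Y\le C(\|u\|_Y+\|v\|_Y)^{p-1}\|u-v\|_Y .
\]
\end{lemma}

\begin{proof}
Take $q=p+1$. Then $2<q\le2(n+1)/(n-1)$, and \eqref{gamma} says that $\gamma<\rho-n/q$ and $p\gamma>1/q$. If $G$ vanishes outside $\Omega$, so does $E*G$, and \eqref{gls} translated in time gives
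\begin{equation}\label{shift}
\|E*G\|_Y\le C\|Q_R^{p\gamma}G\|_{L^{(p+1)/p}(\Omega)} .
\end{equation}
By \eqref{Fp}, $|F_p(u)-F_p(v)|\le C(|u|+|v|)^{p-1}|u-v|$. The asserted inequality now follows from H\"older's inequality.

Next let $\chi(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Both $(1-\chi)u_0$ and $\Box(\chi u_0)$ are bounded and have compact support contained in $\Omega$. Since $\chi u_0=E*\Box(\chi u_0)$, \eqref{shift} shows that $u_0\in Y$.
\end{proof}

By the lemma, and since $F_p(0)=0$, the map $u\mapsto\eps u_0+E*F_p(u)$ is a contraction of the ball $\|u\|_Y\le2\eps\|u_0\|_Y$ when $\eps$ is small. Its fixed point solves \eqref{nlw}. It satisfies \eqref{decay} because $1+|Q|\le(R+2)Q_R$ on $\Omega$.

For uniqueness, let $u,v\in L^{p+1}_{\rm loc}(\st)$ be two solutions. Fix $T$, and for $0\le s\le T$ put $K_s=\{0\le t\le s,\ |x|\le T-t\}$. Inside $K_s$, the function $u-v$ depends only on the restriction of $F_p(u)-F_p(v)$ to $K_s$. A time translate of $K_T$ is a compact subset of $\{t-|x|\ge1\}$, on which the weights in \eqref{gls} are bounded above and below. So if $u=v$ on $K_r$ and $r<s\le T$, then \eqref{gls} and H\"older's inequality give
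\[
\|u-v\|_{L^{p+1}(K_s)}\le C_T\bigl\||u|+|v|\bigr\|^{p-1}_{L^{p+1}(K_s\setminus K_r)}\|u-v\|_{L^{p+1}(K_s)} .
\]
The coefficient on the right is less than $1$ when $s-r$ is small, uniformly in $r$. Starting from $r=0$, we reach $u=v$ on $K_T$ in finitely many steps. Thus Theorem \ref{main} follows from Theorem \ref{linear}.

\medskip

It remains to prove Theorem \ref{linear}, and we begin with two reductions. First, we may take $F\in C_0^\infty(\Lambda)$. Indeed, $Q^{-\kappa}$ is integrable over bounded subsets of $\Lambda$. By H\"older's inequality, convergence in the norm on the right of \eqref{ws} therefore implies convergence in $L^1_{\rm loc}(\R^{1+n})$, and hence convergence of $E*F$ as a distribution.

Second, \eqref{ws} says that the operator $G\mapsto Q^\rho\,E*(Q^{-\kappa}G)$ is bounded from $L^{q'}(\Lambda,Q^{-\kappa}dX)$ to $L^q(\Lambda,Q^{\kappa-n-1}dX)$. Neither the operator nor the measures depend on $q$. By the Riesz--Thorin theorem, only the two extreme values of $q$ need be considered. Set
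\[
\|G\|_{(a)}=\Bigl(\int_\Lambda|G|^2Q^a\,dX\Bigr)^{1/2},\qquad
S=t\partial_t+x\cdot\nabla_x,\qquad D=S+\rho .
\]
It is then enough to show, for $F\in C_0^\infty(\Lambda)$, $w=E*F$ and $\kappa<1$, that
\begin{equation}\label{conf}
\|Q^{\kappa/q}w\|_{L^q(\Lambda)}\le C\|Q^{\kappa/q}F\|_{L^{q'}(\Lambda)},\qquad q=\frac{2(n+1)}{n-1},
\end{equation}
and that
\begin{equation}\label{energy}
(1-\kappa)^2\|w\|_{(\kappa-2)}\le(1-\kappa)\|Dw\|_{(\kappa-2)}\le\|F\|_{(\kappa)} .
\end{equation}

The bulk of \cite{GLS} is spent on the counterpart of \eqref{conf}. Our observation is that \eqref{conf} follows from \eqref{energy}, which is only an integration by parts. We use Strichartz's method \cite{Str} for the case $\kappa=0$, which interpolates along the complex powers $\Box^{-z}$. On the line $\Re z=(n+1)/2$ their kernels are bounded functions. What is needed, then, is that the imaginary powers be bounded in the norm $\|\cdot\|_{(\kappa)}$. For negative $\kappa$ this is automatic from finite propagation speed. Commuting one factor of $Q$ through $\Box^{-z}$ replaces $\kappa$ by the negative number $\kappa-2$, and the commutator involves only $w$ and $Dw$, the two quantities in \eqref{energy}.

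We carry this out in \S2 and prove \eqref{energy} in \S3. The argument is the same in every dimension. It requires no decomposition in space or frequency, no oscillatory integral or dispersive estimate, and no analysis on hyperbolic space. The unweighted Strichartz inequality is not assumed either.

The individual tools are classical. The complex powers are those of M.~Riesz \cite{Riesz}, and weighted $L^2$ bounds for them are already discussed at the end of \cite{GLS}, in connection with earlier work of Georgiev. The commutator formula extends to complex powers the familiar $\mathfrak{sl}_2$ relations among $\Box$, $Q$ and $S$. The multiplier $D$ is Morawetz's \cite{Mor}, and its use for the Strauss conjecture is due to Lai and Zhou \cite{LZ}, for whose argument we rely on the summary in \cite[Remark 1.1]{Lai}. What we believe to be new is the passage from \eqref{energy} to \eqref{conf} through Lemmas \ref{causal} and \ref{commutator}.

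\section{Complex powers and bounds at the conformal exponent}

We start by recalling the Riesz kernels \cite{Riesz}, \cite{KV}. For $\Re z>\rho$ they are the locally integrable functions
\begin{equation}\label{riesz}
E_z=c(z)\,Q^{z-\rho-1}\,1_\Lambda,\qquad c(z)=\frac{2^{1-2z}\pi^{-\rho}}{\Gamma(z)\Gamma(z-\rho)} .
\end{equation}
They satisfy $E_z=\Box E_{z+1}$, and this relation extends them to an entire family of tempered distributions supported in $\overline\Lambda$. A tempered distribution $G$ supported in $\overline\Lambda$ is determined by its Fourier--Laplace transform
\[
\widetilde G(\lambda,\xi)=\int e^{-\lambda t-ix\cdot\xi}\,G\,dX,\qquad \Re\lambda>0,\quad \xi\in\R^n,
\]
and this transform turns convolutions into products. Riesz's formula is
\begin{equation}\label{symbol}
\widetilde{E_z}=P^{-z},\qquad P=\lambda^2+|\xi|^2 .
\end{equation}
Here $P\notin(-\infty,0]$, and the principal branch is meant. (For $\xi=0$, $\lambda>0$ and $\Re z>\rho$, the substitution $x=ty$ gives
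\[
\widetilde{E_z}=c(z)\,\Gamma(2z)\lambda^{-2z}\,\pi^{n/2}\,\Gamma(z-\rho)/\Gamma(z+\tfrac12)=\lambda^{-2z},
\]
by the duplication formula. Lorentz invariance and analytic continuation give the rest.) In particular $E_1=E$.

The main step toward \eqref{conf} is the following.

\begin{proposition}\label{imag}
If $\Re z=0$, $\kappa<1$ and $F\in C_0^\infty(\Lambda)$, then
\[
\|E_z*F\|_{(\kappa)}\le e^{\pi|z|}\Bigl(1+\frac{2|z|}{1-\kappa}\Bigr)^2\|F\|_{(\kappa)} .
\]
\end{proposition}

Besides \eqref{energy}, its proof uses two lemmas.

\begin{lemma}\label{causal}
If $\Re z=0$, $a<0$, and $G$ is smooth and supported in $\Lambda$, then
\[
\|E_z*G\|_{(a)}\le e^{\pi|z|}\|G\|_{(a)} .
\]
\end{lemma}

\begin{lemma}\label{commutator}
If $F\in C_0^\infty(\Lambda)$ and $w=E*F$, then for every $z$
\[
Q\,(E_z*F)=E_z*\bigl(QF+4z\,Dw+4z^2w\bigr).
\]
\end{lemma}

Granting these, we take $a=\kappa-2$ and find that
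\begin{align*}
\|E_z*F\|_{(\kappa)}&=\|Q\,(E_z*F)\|_{(\kappa-2)}\\
&\le e^{\pi|z|}\bigl(\|F\|_{(\kappa)}+4|z|\,\|Dw\|_{(\kappa-2)}+4|z|^2\|w\|_{(\kappa-2)}\bigr).
\end{align*}
Inserting \eqref{energy} gives the proposition. We now prove the lemmas.

\begin{proof}[Proof of Lemma \ref{causal}]
Since $\Re z=0$, we have $|P^{-z}|\le e^{\pi|z|}$. Letting $\Re\lambda\to0$ in \eqref{symbol}, we see that the Fourier transform of $E_z$ obeys the same bound. So convolution with $E_z$ has norm at most $e^{\pi|z|}$ on $L^2(\R^{1+n})$.

Let $\Lambda_s=\Lambda\cap\{Q<s\}$. For $X,X'\in\overline\Lambda$ we have $Q(X+X')\ge Q(X)$. As $E_z$ is supported in $\overline\Lambda$, it follows that $E_z*G=E_z*(1_{\Lambda_s}G)$ in $\Lambda_s$. Hence
\[
\int_{\Lambda_s}|E_z*G|^2\,dX\le e^{2\pi|z|}\int_{\Lambda_s}|G|^2\,dX,\qquad s>0 .
\]
Multiply by $|a|s^{a-1}$ and integrate in $s$, using $\int_Q^\infty|a|s^{a-1}ds=Q^a$.
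\end{proof}

\begin{proof}[Proof of Lemma \ref{commutator}]
Both sides are tempered and supported in $\overline\Lambda$, so we may compare their transforms. Put $N=\lambda\partial_\lambda+\xi\cdot\nabla_\xi$. Multiplication by $Q$ transforms into $\Delta=\partial_\lambda^2+\Delta_\xi$, and $S$ transforms into $-(N+n+1)$. Since $NP=2P$,
\[
\widetilde w=P^{-1}\widetilde F,\qquad
\widetilde{Dw}=-(N+\rho+2)\widetilde w=-P^{-1}(N+\rho)\widetilde F .
\]
Also $\nabla_{\lambda,\xi}P^{-z}=-2zP^{-z-1}(\lambda,\xi)$ and $\Delta P^{-z}=4z(z-\rho)P^{-z-1}$. Leibniz's rule therefore gives
\begin{align*}
\Delta(P^{-z}\widetilde F)
&=P^{-z}\bigl(\Delta\widetilde F-4zP^{-1}N\widetilde F+4z(z-\rho)P^{-1}\widetilde F\bigr)\\
&=P^{-z}\bigl(\widetilde{QF}+4z\,\widetilde{Dw}+4z^2\widetilde w\bigr).\qedhere
\end{align*}
\end{proof}

To obtain \eqref{conf} from Proposition \ref{imag} we use the following case of Stein's interpolation theorem \cite{Stein}. Let $T_z$, $0\le\Re z\le m$, be linear operators from simple functions on one finite measure space to integrable functions on another. Suppose that for simple $G$ and $H$ the function $z\mapsto\int(T_zG)H$ is continuous in the strip, analytic inside it, and of at most exponential growth. Suppose also that $T_z$ has norm at most $Ae^{A|z|}$ from $L^2$ to $L^2$ when $\Re z=0$, and from $L^1$ to $L^\infty$ when $\Re z=m$. Then, for $0<\theta<1$ and $2/q=1-\theta$, the operator $T_{\theta m}$ maps $L^{q'}$ to $L^q$ with a bound depending only on $A$, $m$ and $\theta$.

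Fix a compact set $K\subset\Lambda$, let $m=\rho+1=(n+1)/2$, and define
\[
T_zG=1_K\,E_z*(Q^{-\kappa}1_KG),
\]
acting from $(K,Q^{-\kappa}dX)$ to $(K,Q^\kappa dX)$. We check the three hypotheses.

When $\Re\lambda=1$, both factors of $P=(\lambda+i|\xi|)(\lambda-i|\xi|)$ have modulus at least $1$, so $|P^{-z}|\le e^{\pi|z|}$ throughout the strip. The functions $e^{\pm t}$ and $Q^{\pm\kappa}$ are bounded on $K$. The required continuity, analyticity and growth thus follow from \eqref{symbol}, Plancherel's theorem and dominated convergence.

When $\Re z=0$, the $L^2$ bound is Proposition \ref{imag} with $F=Q^{-\kappa}1_KG$. The proposition extends to such $F$ by mollification.

When $\Re z=m$, \eqref{riesz} and Stirling's formula give $|E_z|\le|c(z)|\le Ce^{\pi|z|}$, and so
\[
\|T_zG\|_{L^\infty}\le Ce^{\pi|z|}\int_K|G|\,Q^{-\kappa}dX .
\]

The last two bounds do not depend on $K$. The point $z=1$ corresponds to $\theta=2/(n+1)$, that is, to $q=2(n+1)/(n-1)$. Taking $G=Q^\kappa F$, with $K$ containing the support of $F$, we conclude that
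\[
\Bigl(\int_K|w|^qQ^\kappa\,dX\Bigr)^{1/q}\le C\Bigl(\int_\Lambda|F|^{q'}Q^{\kappa(q'-1)}\,dX\Bigr)^{1/q'}=C\|Q^{\kappa/q}F\|_{L^{q'}(\Lambda)} .
\]
Letting $K$ increase to $\Lambda$ gives \eqref{conf}.

\section{$L^2$ estimates}

Only \eqref{energy} is left. Its two halves come from the same application of the divergence theorem. For vectors $V=(V_0,V')$ and $W=(W_0,W')$ in $\R^{1+n}$, let $\langle V,W\rangle=V_0W_0-V'\cdot W'$. We write $\dv$ for the ordinary divergence in $(t,x)$.

\begin{lemma}\label{current}
Let $v$ and $G$ be smooth real functions and $J$ a smooth vector field, all vanishing for $t-|x|\le c$, where $c>0$. Suppose that in $\Lambda$
\[
\dv J=2Gv,\qquad J_0\ge0,\qquad \langle X,J\rangle\ge v^2 .
\]
Then $(1-\kappa)\|v\|_{(\kappa-2)}\le\|G\|_{(\kappa)}$ for every $\kappa<1$.
\end{lemma}

\begin{proof}
We have
\[
\dv(Q^{\kappa-1}J)=2Q^{\kappa-1}Gv-2(1-\kappa)Q^{\kappa-2}\langle X,J\rangle .
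\]
The supports meet $\{t\le T\}$ in a compact subset of $\Lambda$. The integral of the left side over $\{t<T\}$ therefore equals $\int_{t=T}Q^{\kappa-1}J_0\,dx\ge0$, and so
\[
(1-\kappa)\int_{t<T}Q^{\kappa-2}v^2\,dX\le\int_{t<T}Q^{\kappa-1}Gv\,dX
\le\|G\|_{(\kappa)}\Bigl(\int_{t<T}Q^{\kappa-2}v^2\,dX\Bigr)^{1/2}.
\]
Cancel the last factor, which is finite, and let $T\to\infty$.
\end{proof}

In proving \eqref{energy} we may assume that $F\in C_0^\infty(\Lambda)$ is real. Then $w$ is real and smooth, and vanishes for $t-|x|\le c$ with some $c>0$.

For the first half of \eqref{energy}, take $J=Q^{-1}w^2X$. Clearly $J_0\ge0$ and $\langle X,J\rangle=w^2$, while
\[
\dv J=(S+n+1)(Q^{-1}w^2)=2Q^{-1}w\,Dw .
\]
The lemma, with $v=w$ and $G=Q^{-1}Dw$, gives $(1-\kappa)\|w\|_{(\kappa-2)}\le\|Dw\|_{(\kappa-2)}$.

For the second half we use Morawetz's scaling current. To make its positivity evident, we first divide $w$ by a positive solution, as in the ground state proof of Hardy's inequality. The plane wave $h=(t-x_1)^{-\rho}$ is smooth and positive in $\Lambda$, and it satisfies $\Box h=0$ and $Sh=-\rho h$. Put
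\[
\phi=w/h,\qquad \partial\phi=(\partial_t\phi,-\nabla_x\phi),\qquad L=\langle\partial\phi,\partial\phi\rangle .
\]
Then $\langle X,\partial\phi\rangle=S\phi$, and
\[
h\,S\phi=Dw,\qquad \dv(h^2\partial\phi)=\dv(h\,\partial w-w\,\partial h)=hF .
\]
We claim that
\[
J=h^2\bigl(2(S\phi)\,\partial\phi-L\,X\bigr)
\]
satisfies the hypotheses of Lemma \ref{current} with $v=Dw$ and $G=F$.

Since $\partial(S\phi)=S\partial\phi+\partial\phi$, we have $2\langle\partial(S\phi),\partial\phi\rangle=SL+2L$. Using also $n+1-2\rho=2$, we get
\begin{align*}
\dv\bigl(2h^2(S\phi)\,\partial\phi\bigr)&=2F\,Dw+h^2(SL+2L),\\
\dv(h^2L\,X)&=(S+n+1)(h^2L)=h^2(SL+2L).
\end{align*}
Subtracting gives $\dv J=2F\,Dw$. Next, because $|x|<t$,
\[
J_0=h^2\bigl(t(\partial_t\phi)^2+t|\nabla_x\phi|^2+2\,\partial_t\phi\;x\cdot\nabla_x\phi\bigr)\ge0 .
\]
Finally, the vector $V=\partial\phi-Q^{-1}(S\phi)X$ satisfies $\langle X,V\rangle=0$, that is, $tV_0=x\cdot V'$. Hence $|V_0|\le|V'|$, and so $L-Q^{-1}(S\phi)^2=\langle V,V\rangle\le0$. It follows that
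\[
\langle X,J\rangle=h^2\bigl(2(S\phi)^2-QL\bigr)\ge h^2(S\phi)^2=(Dw)^2 .
\]

The lemma now gives $(1-\kappa)\|Dw\|_{(\kappa-2)}\le\|F\|_{(\kappa)}$. This proves \eqref{energy}, and with it Theorems \ref{linear} and \ref{main}. \qed

\end{document}
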